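\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\p}{\mathbf p}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Td}{\bm T}
\newcommand{\Sd}{\bm S}
\newcommand{\Om}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
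\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\Slip}{Slip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Dislocation-driven elasto-plasticity via slip paths]{Dislocation-driven elasto-plasticity via slip paths:\\ a short existence proof and a corrected statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence of energetic solutions in Rindler's model of large-strain elasto-plasticity driven by discrete dislocations. Space-time currents are replaced by Lipschitz curves of slipped surfaces, and nearby dislocation systems are joined loop by loop with straight-line homotopies. The existence theorem is false in its original formulation, so we prove it with three amendments: a coercivity hypothesis, the exclusion of the interior of jumps from the energy balance, and an arbitrarily large bound on the dislocation length of competitors. Explicit counterexamples show that none of them can be dropped. For body forces the coercivity hypothesis is automatic and there is no blow-up.
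\end{abstract}

\maketitle

\section{Introduction}

In the model of Hudson and Rindler~\cite{HR}, the plastic distortion of a single crystal changes only through the motion of dislocation loops. Rindler~\cite{R} formulated its rate-independent version within the energetic framework of Mielke and Theil~\cite{MT,MR}. His main result, \cite[Theorem~4.11]{R}, asserts that every stable initial state launches an evolution satisfying a global stability condition, an energy balance, and a plastic flow equation. (Statement numbers refer to the arXiv version of~\cite{R}.) The purpose of this article is to simplify the proof.

\subsection*{The statement}
We do not prove that theorem verbatim, because it is false as stated. Our Theorem~\ref{thm:main} departs from it in three respects.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item We add a coercivity hypothesis, (A6) below. It holds if the energy is bounded from below, and in particular for all body forces. Such a lower bound is used in Step~2 of the proof of~\cite[Proposition~5.2]{R}, but does not follow from the hypotheses there.
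\item We obtain the energy balance everywhere except in the interior of jump transients, where only an inequality holds.
\item The solution, and the competitors in the stability condition, have dislocation length at most $\gamma$. Here $\gamma$ is any sufficiently large number.
\end{enumerate}
The last two points have a common source. The proofs of~\cite[Proposition~6.6, Lemma~6.8]{R} approximate every rescaled time by grid points, which is not possible inside a jump.

In Section~\ref{sc:counter} we show that undoing any one of these amendments, while keeping the other two, gives a false statement. All other conclusions of~\cite[Theorem~4.11]{R} are retained. For body forces we obtain more, namely existence on the whole time interval.

\subsection*{The method}
There are four simplifications.

First, a slip trajectory carries the same information as the curve of surfaces that have slipped up to each time, and this curve is Lipschitz for the mass norm (Lemma~\ref{lem:paths}). Concatenation and rescaling become operations on curves, and compactness follows from the Arzel\`a--Ascoli and Federer--Fleming theorems. The BV-theory of space-time currents~\cite{R23} is not needed.

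Second, the stability of the limit requires joining weakly* convergent dislocation systems to their limit at small cost. In~\cite{R} this is imported from~\cite[Theorem~5.1]{R23}, which rests on a space-time deformation theorem. For curves, straight-line homotopies between loops suffice (Lemma~\ref{lem:connect}).

Third, we use almost minimizers in the time-stepping scheme and stay in one sublevel set of energy plus dissipation. This removes the existence theory for the incremental problem and the nonlinear Gronwall lemma.

Fourth, stability makes energy plus dissipation monotone in time up to a linear term. The lower energy estimate then follows by differentiation, without Riemann sums.

\subsection*{Earlier work}
The incremental scheme and its approximate version are standard~\cite{MT,MR}. Choosing the elastic minimizer according to its power goes back to~\cite{DFT,FM}, and Lemma~\ref{lem:elastic} is a routine variant of arguments in~\cite{Ball77,MM}. From~\cite{R} we take the length bound in the scheme, the rescaling of time, and the idea of prefixing a cheap connection to a competitor. The staircase construction in Lemma~\ref{lem:paths} is that of Bonicatto, Del~Nin and Rindler~\cite[Theorem~6.1]{BDR}. Slip is described by integral $2$-currents in~\cite{Hud}, and loop decompositions are used for compactness in~\cite{CGM,Por}. A differential approach to the lower energy estimate also occurs in~\cite{MS}. Bonicatto, Rindler and Turnbull~\cite{BRT1,BRT2} extend the space-time theory to normal currents and treat a geometrically linear model. We know of no other proof for the large-strain model. No result of~\cite{R} or~\cite{R23} is used below.

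\subsection*{Outline of the paper}
Section~\ref{sc:prelim} lists the classical tools, and Section~\ref{sc:slips} treats the kinematics. The theorem is stated in Section~\ref{sc:energetic} and proved in Sections~\ref{sc:scheme} and~\ref{sc:proof}. The counterexamples in Section~\ref{sc:counter} play no role in the proof.

\section{Notation and preliminaries}\label{sc:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain and $\p(s,x):=x$. We write $\M$ for the mass and $\mathrm I_k(\Om)$ for the integral $k$-currents supported in $\Om$. The Hodge star identifies $\bigwedge_2\R^3$ with $\R^3$. A $2$-current of finite mass in $\R^3$ thereby becomes an $\R^3$-valued measure (normal times area), and $\partial$ becomes $\curl$.

As $\Omega$ is Lipschitz, there are an open set $U\supset\Om$ and a Lipschitz retraction $\rho\colon U\to\Om$. (Follow a smooth field transversal to $\partial\Omega$.) Set $\kappa:=\Lip\rho\ge1$. Besides the basic calculus of currents~\cite[Chapter~4]{Fed}, we use the following facts.

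\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item A weak* limit of integral currents with supports in a fixed compact set, and with bounded masses and boundary masses, is integral \cite[4.2.16, 4.2.17]{Fed}.
\item Every $T\in\mathrm I_1(\Om)$ with $\partial T=0$ is a countable sum $\sum_i\cur{c_i}$ of loops $c_i\colon\R/\mathbb Z\to\Om$ with $\Lip c_i\le\ell_i$ and $\sum_i\ell_i=\M(T)$ \cite[4.2.25]{Fed}.
\item If $h(x,\nu)\ge0$ is continuous, and convex and positively $1$-homogeneous in $\nu$, then $m\mapsto\int h(x,\frac{\mathrm dm}{\mathrm d|m|})\dd|m|$ is sequentially weakly* lower semicontinuous on finite vector measures in an open set \cite[Theorem~2.38]{AFP}.
\item If $y_j\rightharpoonup y$ in $W^{1,p}(\Omega;\R^3)$ with $p>3$, then all minors of $\nabla y_j$ converge weakly in $L^1$ to those of $\nabla y$ \cite{Ball77}.
\item Let $X$ be a compact metric space, let $s\mapsto A(s)\subset X$ have nonempty values and closed graph on $[0,L]$, and let $h$ be continuous on $[0,L]\times X$. Then there is a Borel map $y$ such that $y(s)$ minimizes $h(s,\cdot)$ over $A(s)$ \cite[Theorem~18.19]{AB}.
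\end{enumerate}

\section{Dislocations and slips}\label{sc:slips}

\subsection{Slip trajectories and slip paths}
We first recall the objects of~\cite{R}. Fix Burgers vectors $\B=\{\pm b_1,\dots,\pm b_n\}\subset\R^3\setminus\{0\}$. A \textbf{dislocation system} is a family $\Td=(T^b)_{b\in\B}\subset\mathrm I_1(\Om)$ with $\partial T^b=0$ and $T^{-b}=-T^b$.

A \textbf{slip trajectory} on $[0,L]$ from $\Td$ is a family $\Sd=(S^b)_b\subset\mathrm I_2([0,L]\times\Om)$ with $S^{-b}=-S^b$ and the following properties:
\begin{itemize}[leftmargin=*]
\item $\partial S^b\res([0,L)\times\R^3)=-\delta_0\times T^b$ and $\|S^b\|(\{0,L\}\times\R^3)=0$;
\item for the $\R^3$-valued measure $m^b:=\p(\vec S^b)\|S^b\|$, the function $s\mapsto|m^b|([0,s]\times\R^3)$ is Lipschitz;
\item the projected time slices $S^b(s):=\p_*(S^b|_s)$ satisfy
\[
\|\Sd\|_\infty:=\max_b\operatorname*{ess\,sup}_s\M(S^b(s))<\infty.
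\]
\end{itemize}
Its \textbf{variation} is $\Var(\Sd;I):=\frac12\sum_b|m^b|(I\times\R^3)$. The trajectories on $[0,1]$ from $\Td$ form the set $\Slip(\Td)$. Trajectories on $[0,\infty)$ are defined by restriction, with uniform constants.

\begin{definition}
A \textbf{slip path} on $[0,L]$ from $\Td$ is a family $\Sigma=(\Sigma^b)_b$ of curves $\Sigma^b\colon[0,L]\to\mathrm I_2(\Om)$, Lipschitz for the mass norm, with $\Sigma^b(0)=0$ and $\Sigma^{-b}=-\Sigma^b$, such that
\[
T^b(s):=T^b+\partial\Sigma^b(s)\qquad\text{satisfies}\qquad\|\Sigma\|_\infty:=\max_b\sup_s\M(T^b(s))<\infty .
\]
\end{definition}

The distributional derivative $m^b:=\partial_s\Sigma^b$ is a measure on $[0,L]\times\Om$ with
\[
m^b([0,s]\times\cdot\,)=\Sigma^b(s),\qquad |m^b|([s,s']\times\R^3)\le\Lip(\Sigma^b)\,(s'-s).
\]

\begin{lemma}\label{lem:paths}
The formula $\Sigma^b(s):=\p_*\bigl(S^b\res([0,s)\times\R^3)\bigr)$ turns a slip trajectory into a slip path with the same measures $m^b$, with $T^b(s)=S^b(s)$ for a.e.\ $s$, and with $\|\Sigma\|_\infty=\|\Sd\|_\infty$. Every slip path arises in this way.
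\end{lemma}

\begin{proof}
We omit the index $b$. The current $\Sigma(s)$ is integer rectifiable and equals $m([0,s]\times\cdot\,)$, so it is Lipschitz in $s$ for the mass norm. For a.e.\ $s$, the slicing formula reads
\[
S|_s=\partial\bigl(S\res([0,s)\times\R^3)\bigr)+\delta_0\times T,
\]
and hence $S(s)=T+\partial\Sigma(s)$. The right-hand side is weakly* continuous in $s$. Its mass is therefore at most $\|\Sd\|_\infty$ for every $s$, and $\Sigma(s)$ is integral.

Conversely, given a slip path, put $s_i:=iL/j$ and
\[
S_j:=\sum_{i=1}^j\Bigl(\cur{(s_{i-1},s_i)}\times T(s_{i-1})+\delta_{s_i}\times\bigl(\Sigma(s_i)-\Sigma(s_{i-1})\bigr)\Bigr).
\]
Then $\partial S_j=\delta_L\times T(L)-\delta_0\times T$, and each summand has mass at most $CL/j$. By (F1), a subsequence converges to an integral current $S$ with the same boundary and with $\|S\|([s,s']\times\R^3)\le C(s'-s)$. The spatial part of $S_j$ consists of the second terms in the sum, and it converges to $\partial_s\Sigma$. Thus $\p(\vec S)\|S\|=\partial_s\Sigma$. The slicing formula then gives $S(s)=T(s)$ for a.e.\ $s$, so $S$ is a slip trajectory.
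\end{proof}

Everything in the model depends on $\Sd$ only through $m^b$ and the weakly* continuous representative $\Td(s)=(T^b(s))_b$ of its slices. From now on we use trajectories and paths interchangeably. Paths can be restricted, concatenated, and reparametrized by increasing bi-Lipschitz maps in the obvious way. A \textbf{continuation} of $\Sigma$ is its concatenation with a further path, which may be constant.

\subsection{Plastic evolution}
Fix $\eta\in C_c^\infty(\R^3;[0,\infty))$ and $q\in(3,\infty)$. Let $g^b$ be the density of $\eta*m^b$, the convolution being in space, so that $g^b=\partial_s(\eta*\Sigma^b)$. The \textbf{plastic flow equation} is
\begin{equation}\label{eq:flow}
\partial_sP=\frac12\sum_{b\in\B}b\otimes\proj_{\dpr{P^{-1}b}^\perp}[g^b].
\end{equation}
It is invariant under reparametrization. A \textbf{state} is a pair $z=(P,\Td)$ of a field $P\in W^{1,q}(\Omega;\R^{3\times3})$ with $\det P=1$ and a dislocation system. For a path starting at $z$ we write $\Sigma_\gg z=(\Sigma_\gg P,\Sigma_\gg\Td)$ for the final state.

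\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\det P(0)=1$ and $\|P(0)\|_{W^{1,q}}+\Var(\Sigma)\le V$. Then~\eqref{eq:flow} has a unique solution in $W^{1,q}$. It satisfies $\det P=1$ and
\[
\|P(s')-P(s)\|_{W^{1,q}}\le C_V\Var(\Sigma;[s,s']).
\]
\item Let $\Sigma_j$ be equi-Lipschitz on $[0,L]$ with $\Sigma_j(s)\ws\Sigma(s)$ for all $s$. Let $P_j(0)$ be bounded in $W^{1,q}$, have determinant $1$, and converge uniformly to $P(0)$. Then $P_j\to P$ uniformly on $[0,L]\times\Om$.
\end{enumerate}
Integrality of the currents is not needed here.
\end{lemma}

\begin{proof}
(i) As $\eta$ is smooth, $\int_s^{s'}\|g^b\|_{C^1}\le C\Var(\Sigma;[s,s'])$. Projections have norm at most one, so every solution obeys a bound $|P|\le K=K(V)$. Multiply the right-hand side of~\eqref{eq:flow} by $\chi(P)$, where $\chi\in C_c^\infty(\{\det>0\};[0,1])$ equals $1$ on $\{\det A=1,\ |A|\le K\}$. It then has the form $\sum_bH^b(P)g^b$ with $H^b\in C_c^\infty$.

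Since $q>3$, the map $P\mapsto H^b(P)$ is Lipschitz on bounded subsets of $W^{1,q}$ and grows at most linearly. The Picard--Lindel\"of theorem and the linear Gronwall inequality give a unique global solution and the estimate. With or without the cutoff, $\operatorname{tr}(P^{-1}\partial_sP)=0$, because $P^{-1}b$ is orthogonal to the projected vector. Hence $\det P=1$, and the cutoff is never active.

(ii) By (i) and the compact embedding $W^{1,q}\subset C(\Om)$, every subsequence of $(P_j)$ has a uniformly convergent subsequence. For fixed $x$, the functions $g_j^b(\cdot,x)$ are bounded and their primitives converge, so they converge weakly* in $L^\infty(0,L)$ to $g^b(\cdot,x)$. We may therefore pass to the limit in the integrated form of~\eqref{eq:flow} at $x$. Uniqueness for this ODE identifies the limit as $P$.
\end{proof}

\subsection{Connecting dislocation systems}

\begin{lemma}\label{lem:connect}
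Let $\Td_j\ws\Td$ be dislocation systems with $\M(T_j^b)\le M$. Along a subsequence there are slip paths $\Gamma_j$ on $[0,1]$ from $\Td_j$ to $\Td$ with $\|\Gamma_j\|_\infty\le\kappa M$ and $\Lip(\Gamma_j)\to0$.
\end{lemma}

\begin{proof}
It suffices to treat one Burgers vector. Let $U$ contain the $\delta$-neighborhood of $\Om$. Consider loops $c,c'$ in $\Om$ with Lipschitz constants at most $\ell,\ell'$ and with $\|c-c'\|_\infty<\delta$. Put
\[
H(s,\theta):=\rho\bigl((1-s)c(\theta)+sc'(\theta)\bigr).
\]
Then $s\mapsto H_*(\cur{(0,s)}\times\cur{\R/\mathbb Z})$ is a slip path from $\cur c$ to $\cur{c'}$. Its dislocation length at time $s$ is at most $\kappa((1-s)\ell+s\ell')$, and its Lipschitz constant is at most $\kappa^2(\ell+\ell')\|c-c'\|_\infty$.

Write $T_j=\sum_i\cur{c_{j,i}}$ as in (F2), adding constant loops if necessary. Order the loops by decreasing length, so that $\ell_{j,i}\le M/i$. Along a diagonal subsequence, $c_{j,i}\to c_i$ uniformly and $\ell_{j,i}\to\ell_i$ for each $i$. Then $\Lip c_i\le\ell_i\le M/i$ and $\sum_i\ell_i\le M$.

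Choose $k_j\to\infty$ so slowly that $\varepsilon_j:=\max_{i\le k_j}\|c_{j,i}-c_i\|_\infty\to0$, and let $j$ be large. For $i\le k_j$, deform $c_{j,i}$ into $c_i$ as above. For $i>k_j$, deform $c_{j,i}$ into the constant loop $c_{j,i}(0)$, and the constant loop $c_i(0)$ into $c_i$. Let $\Gamma_j$ be the sum of all these paths. The sum and its boundary converge in mass. Thus $\Gamma_j$ is a slip path from $T_j$ to $T':=\sum_i\cur{c_i}$, with $\|\Gamma_j\|_\infty\le\kappa M$ and
\[
\Lip(\Gamma_j)\le2\kappa^2M\varepsilon_j+\kappa^2\sum_{i>k_j}(\ell_{j,i}^2+\ell_i^2)\le2\kappa^2M\Bigl(\varepsilon_j+\frac M{k_j}\Bigr)\to0 .
\]
In particular $T'-T_j=\partial\Gamma_j(1)\ws0$, so $T'=T$.
\end{proof}

\section{Energetic evolutions}\label{sc:energetic}

\subsection{Assumptions and setup}
Hypotheses (A1)--(A5) are those of~\cite{R}.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\Omega,\B,\eta,q$ are as above, $p\in(3,\infty)$, $\zeta>0$, and $g\in W^{1-1/p,p}(\partial\Omega;\R^3)$. The maps in $W^{1,p}(\Omega;\R^3)$ with trace $g$ form the set $W^{1,p}_g$.
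\item $W_e\colon\R^{3\times3}\to[0,\infty]$ is a continuous convex function of $(E,\cof E,\det E)$ and equals $+\infty$ if $\det E\le0$. For some $r>p$ we have $W_e(E)\ge C^{-1}|E|^r-C$. Moreover, for every $M\ge1$,
\begin{equation}\label{eq:control}
W_e(FA)\le C_M(1+W_e(F))\qquad\text{if }\det A=1,\ |A|\le M .
\end{equation}
\item $R^b(P,\xi)$, defined for $\det P=1$ and $\xi\in\bigwedge_2\R^{1+3}$, is locally Lipschitz, and it is convex and positively $1$-homogeneous in $\xi$. It satisfies $R^b\ge C^{-1}|\p\xi|$ everywhere and $R^b\le C_K|\p\xi|$ on each compact set $K$.
\item $f\in C^1([0,T];W^{1,p}(\Omega;\R^3)^*)$.
\end{enumerate}
The \textbf{energy} and the \textbf{dissipation} are
\begin{gather*}
\E(t,y,P,\Td):=\W_e(y,P)-\dpr{f(t),y}+\W_c(\Td),\\
\W_e(y,P):=\int_\Omega W_e(\nabla yP^{-1})\dd x,\qquad\W_c(\Td):=\frac\zeta2\sum_b\M(T^b),\\
\Diss(\Sd;I):=\frac12\sum_b\int_{I\times\R^3}R^b(P,\vec S^b)\dd\|S^b\|.
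\end{gather*}
In the last line, $P$ solves~\eqref{eq:flow} starting from the state to which $\Sd$ is applied.

\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=5]
\item The deformation $y_0\in W^{1,p}_g$ and the state $z_0=(P_0,\Td_0)$ satisfy
\[
E_0:=\E(0,y_0,z_0)\le\E(0,\hat y,\hat\Sd_\gg z_0)+\Diss(\hat\Sd)\quad\text{for all }\hat y\in W^{1,p}_g,\ \hat\Sd\in\Slip(\Td_0).
\]
\end{enumerate}
If $E_0=\infty$, then by (A5) and~\eqref{eq:control} the energy is identically infinite and there is nothing to prove. So we assume $E_0<\infty$. The additional hypothesis is:
\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=6]
\item There are $E_*>E_0$ and $\Lambda>0$ such that, for all $t$, $\hat y$, and $\hat\Sd\in\Slip(\Td_0)$,
\[
\E(t,\hat y,\hat\Sd_\gg z_0)+\Diss(\hat\Sd)\le E_*\quad\Longrightarrow\quad\Diss(\hat\Sd)\le\Lambda .
\]
\end{enumerate}

\subsection{Energetic formulation}
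An \textbf{evolution} up to time $T_*\in(0,T]$ consists of:
\begin{itemize}[leftmargin=*]
\item a nondecreasing Lipschitz map $\psi\colon[0,\infty)\to[0,T]$ with $\psi(0)=0$ and $\psi(\infty)=T_*$;
\item a bounded measurable map $y\colon[0,\infty)\to W^{1,p}_g$ with $y(0)=y_0$;
\item a slip trajectory $\Sd$ on $[0,\infty)$ from $\Td_0$;
\item a solution $P\in\Lip([0,\infty);W^{1,q})$ of~\eqref{eq:flow} with $P(0)=P_0$ and $\det P=1$.
\end{itemize}
Put $z(s):=(P(s),\Td(s))$. The \textbf{jump set} $J$ is the union of the bounded maximal open intervals on which $\psi$ is constant. For $\gamma\in(0,\infty]$, consider the following conditions at a point $s$.

\medskip\noindent\textbf{(S$_\gamma$) Stability.} For all $\hat y\in W^{1,p}_g$ and $\hat\Sd\in\Slip(\Td(s))$ with $\|\hat\Sd\|_\infty\le\gamma$,
\[
\E(\psi(s),y(s),z(s))\le\E(\psi(s),\hat y,\hat\Sd_\gg z(s))+\Diss(\hat\Sd).
\]
\textbf{(E) Energy balance.}
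\[
\E(\psi(s),y(s),z(s))+\Diss(\Sd;[0,s])=E_0-\int_0^s\dpr{\dot f(\psi(\sigma)),y(\sigma)}\,\dot\psi(\sigma)\dd\sigma .
\]
The assertion of~\cite[Theorem~4.11]{R} is that (A1)--(A5) yield an evolution with (S$_\infty$) wherever $\dot\psi>0$, with (E) everywhere, and with the bound~\eqref{eq:BV} below.

\subsection{Existence of solutions}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A6)}. There are $T_*\in(0,T]$ and $\gamma_*,C>0$, depending only on the data, such that for every $\gamma\in[\gamma_*,\infty)$ there is an evolution up to $T_*$ with $\|\Sd\|_\infty\le\gamma$ and the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Conditions \textup{(S$_\gamma$)} and \textup{(E)} hold at every $s\notin J$, in particular wherever $\dot\psi(s)>0$. For $s\in J$, condition \textup{(E)} holds with ``$\ge$''.
\item For every $s$, the deformation $y(s)$ minimizes $\E(\psi(s),\cdot,z(s))$, and
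\begin{equation}\label{eq:BV}
\Var_{W^{1,q}}(P;[0,s])+\Var(\Sd;[0,s])\le C\Diss(\Sd;[0,s]).
\end{equation}
\end{enumerate}
If $f\in C^1([0,T];L^1(\Omega;\R^3))$, then \textup{(A6)} holds automatically and one can take $T_*=T$.
\end{theorem}

\subsection{Properties of the energy and dissipation}
By (A3), the sublinear function $R^b(P,\cdot)$ vanishes on $\ker\p$, so it depends only on $\p\xi$. Hence
\[
\Diss(\Sigma;I)=\frac12\sum_b\int_{I\times\R^3}R^b\Bigl(P,\frac{\mathrm dm^b}{\mathrm d|m^b|}\Bigr)\dd|m^b| .
\]
This is additive under concatenation and invariant under reparametrization. In the setting of Lemma~\ref{lem:flow}(i), with $C$ independent of $V$,
\begin{equation}\label{eq:DissVar}
C^{-1}\Var(\Sigma;I)\le\Diss(\Sigma;I)\le C_V\Var(\Sigma;I).
\end{equation}

\begin{lemma}\label{lem:diss}
In the setting of Lemma~\ref{lem:flow}\textup{(ii)},
\[
\Diss(\Sigma;[0,s])\le\liminf_j\Diss(\Sigma_j;[0,s]).
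\]
If $\Sigma_j=\Sigma$ for all $j$, the dissipations converge.
\end{lemma}

\begin{proof}
Replacing $P_j$ by $P$ in the integrand changes $\Diss(\Sigma_j;[0,s])$ by at most $C\|P_j-P\|_\infty\to0$. Since $m_j^b\ws m^b$, it remains to apply (F3) on $(0,s)\times U$ with the integrand $R^b(P(\sigma,\rho(x)),\nu)$.
\end{proof}

We eliminate the deformation by setting
\[
\I(t,P):=\inf_{y\in W^{1,p}_g}\bigl(\W_e(y,P)-\dpr{f(t),y}\bigr),
\]
and we denote the set of minimizers by $A(t,P)$.

\begin{lemma}\label{lem:elastic}
Let $\Pc:=\{P\in C(\Om;\R^{3\times3}):\det P=1,\ |P|\le K\}$, with the uniform topology. On $[0,T]\times\Pc$ the function $\I$ is bounded and continuous, and the sets $A(t,P)$ are nonempty and uniformly bounded in $W^{1,p}$. If $(t_j,P_j)\to(t,P)$ and $A(t_j,P_j)\ni y_j\rightharpoonup y$, then $y\in A(t,P)$.
\end{lemma}

\begin{proof}
From $|\nabla y|\le K|\nabla yP^{-1}|$, (A2), and Poincar\'e's inequality we get
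\[
\W_e(y,P)-\dpr{f(t),y}\ge c\|y\|_{W^{1,p}}^p-C.
\]
By~\eqref{eq:control}, $\W_e(y_0,P)\le C$ on $\Pc$. This gives the bounds.

Let $P_j\to P$ and $y_j\rightharpoonup y$. By (F4), the minors
\[
\nabla y_jP_j^{-1},\qquad\cof(\nabla y_jP_j^{-1})=(\cof\nabla y_j)P_j^T,\qquad\det(\nabla y_jP_j^{-1})=\det\nabla y_j
\]
converge weakly in $L^1$ to those of $\nabla yP^{-1}$. Convexity then gives $\W_e(y,P)\le\liminf_j\W_e(y_j,P_j)$. For a fixed $\hat y$ of finite energy, \eqref{eq:control} and dominated convergence give $\W_e(\hat y,P_j)\to\W_e(\hat y,P)$. These two facts imply the remaining claims.
\end{proof}

\section{Time-incremental approximation scheme}\label{sc:scheme}

\subsection{A-priori estimates}
For a slip path $\Sigma$ starting at $z_0$, define
\[
\F(t,\Sigma):=\I(t,\Sigma_\gg P_0)+\W_c(\Sigma_\gg\Td_0)+\Diss(\Sigma).
\]
Suppose that $\F(t,\Sigma)\le E_*$. Then $\Diss(\Sigma)\le\Lambda$ by (A6). By~\eqref{eq:DissVar} and Lemma~\ref{lem:flow}, the plastic distortion along $\Sigma$ stays bounded in $W^{1,q}$, hence in a fixed set $\Pc$ as in Lemma~\ref{lem:elastic}. Since $\I$ is bounded there, so is the final core energy. Thus there are $\Pc$ and $M$, depending only on the data, with
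\begin{equation}\label{eq:apriori}
\F(t,\Sigma)\le E_*\quad\Longrightarrow\quad\Diss(\Sigma)\le\Lambda,\quad P(\cdot)\in\Pc,\quad\max_b\M\bigl((\Sigma_\gg\Td_0)^b\bigr)\le M .
\end{equation}
In particular, $\F$ is bounded from below. Let
\[
\lambda:=\sup\bigl\{|\dpr{\dot f(t),y}|:\ t,t'\in[0,T],\ P\in\Pc,\ y\in A(t',P)\bigr\}<\infty .
\]
Fix $T_*\in(0,T]$ with $E_0+\lambda T_*<E_*$. Put $\gamma_*:=\kappa M$ and $L:=T_*+\Lambda$, and let $\gamma\ge\gamma_*$.

\subsection{Discrete solutions}
Set $\tau:=T_*/N$ and $t_k:=k\tau$, where $N$ is so large that $E_0+(\lambda+\tau)T_*\le E_*$.

\begin{proposition}\label{prop:discrete}
There are a slip path $\Sigma^N$ on $[0,L]$ from $z_0$ with $\|\Sigma^N\|_\infty\le\gamma$, \textbf{nodes} $0=s_0<\dots<s_N\le L$ with $s_k-s_{k-1}\ge\tau$, and deformations $y_k\in A(t_k,P^N(s_k))$ with the following properties. Write $\Sigma_k:=\Sigma^N|_{[0,s_k]}$.
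\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\Diss(\Sigma^N;[s,s'])\le s'-s$ for $s\le s'$, and $\Sigma^N$ is constant on $[s_N,L]$.
\item $\F(t_k,\Sigma_k)\le\F(t_k,\Sigma')+\tau^2$ for every continuation $\Sigma'$ of $\Sigma_k$ with $\|\Sigma'\|_\infty\le\gamma$.
\item $\displaystyle\F(t_k,\Sigma_k)\le E_0-\sum_{j<k}\int_{t_j}^{t_{j+1}}\dpr{\dot f(t),y_j}\dd t+k\tau^2\le E_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma_0$ be the trivial path. By (A5), we have $y_0\in A(0,P_0)$, and (b), (c) hold for $k=0$. By~\eqref{eq:apriori}, $\|\Sigma_0\|_\infty\le M\le\gamma$.

Given $\Sigma_{k-1}$, consider its continuations $\Sigma'$ with $\|\Sigma'\|_\infty\le\gamma$. Let $\Sigma_k$ be one for which $\F(t_k,\cdot)$ is within $\tau^2$ of the infimum. Continuations of $\Sigma_k$ are continuations of $\Sigma_{k-1}$, so (b) holds. Comparison with the constant continuation gives
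\[
\F(t_k,\Sigma_k)\le\F(t_k,\Sigma_{k-1})+\tau^2\le\F(t_{k-1},\Sigma_{k-1})-\dpr{f(t_k)-f(t_{k-1}),y_{k-1}}+\tau^2 .
\]
This proves (c), because the preceding steps and~\eqref{eq:apriori} give $|\dpr{\dot f,y_j}|\le\lambda$ for $j<k$. Pick any $y_k\in A(t_k,P^N(s_k))$.

Finally, reparametrize the new piece, initially defined for $\sigma\in[0,1]$, by the bi-Lipschitz map $\sigma\mapsto s_{k-1}+\tau\sigma+\Diss(\,\cdot\,;[0,\sigma])$. This gives the estimate in (a), and $s_N=T_*+\Diss(\Sigma_N)\le L$. Extend $\Sigma_N$ as a constant to $[0,L]$.
\end{proof}

Let $\psi^N$ be affine between the nodes, with $\psi^N(s_k)=t_k$, and equal to $T_*$ after $s_N$. It is nondecreasing and $1$-Lipschitz.

\section{Proof of the existence theorem}\label{sc:proof}

\subsection{Passage to the limit}
By (a) and~\eqref{eq:DissVar}, the curves $\Sigma^N$ are equi-Lipschitz for the mass norm. Bounded sets of measures on $\Om$ are weakly* precompact and metrizable. So the Arzel\`a--Ascoli theorem gives a subsequence with
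\[
\psi^N\to\psi\ \text{ uniformly},\qquad\Sigma^N(s^N)\ws\Sigma(s)\ \text{ whenever }s^N\to s .
\]
Since $\|\Sigma^N\|_\infty\le\gamma<\infty$, fact (F1) shows that $\Sigma$ is a slip path with $\|\Sigma\|_\infty\le\gamma$. By Lemma~\ref{lem:flow}, $P^N$ converges uniformly to the associated plastic distortion $P$, which takes values in $\Pc$. The same lemma and~\eqref{eq:DissVar} give~\eqref{eq:BV}.

By Lemma~\ref{lem:elastic}, the map $s\mapsto A(\psi(s),P(s))$ has closed graph and takes values in a fixed ball of $W^{1,p}$, equipped with the weak topology. Use (F5) to choose $y(s)\in A(\psi(s),P(s))$ minimizing $\dpr{\dot f(\psi(s)),\cdot}$ over this set, and reset $y(0):=y_0$. By Pettis' theorem, $y$ is strongly measurable.

For $t\in[0,T_*]$ define
\[
\sigma(t):=\min\psi^{-1}(t),\qquad\pi(t):=\dpr{\dot f(t),y(\sigma(t))} .
\]
We stop the evolution at $s_*:=\sigma(T_*)$ and keep it constant afterwards. It then has the regularity required of an evolution, and it suffices to verify (i) of the theorem on $[0,s_*]$. Note that $\sigma(t)\notin J$, and that $\sigma(\psi(s))=s$ whenever $\dot\psi(s)>0$. By a change of variables, (E) is therefore equivalent to
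\begin{equation}\label{eq:E}
F(s):=\F(\psi(s),\Sigma|_{[0,s]})=E_0-\int_0^{\psi(s)}\pi(t)\dd t .
\end{equation}

\emph{Every $s\in[0,s_*]\setminus J$ is a limit of nodes $s^N=s^N_{k(N)}$.} Indeed, $0$ is a node. Otherwise $\psi$ is nonconstant on each open interval around $s$, whereas $\psi^N$ increases by at most $\tau$ on an interval without nodes. We write $t^N:=\psi^N(s^N)$, so that $t^N\to\psi(s)$.

\subsection{Stability}
Let $s\in[0,s_*]\setminus J$, and let $\hat\Sigma$ start at $z(s)$ with $\|\hat\Sigma\|_\infty\le\gamma$. We have $\Td^N(s^N)\ws\Td(s)$, with masses at most $M$ by (c) and~\eqref{eq:apriori}. Along a subsequence, Lemma~\ref{lem:connect} provides paths $\Gamma_N$ from $\Td^N(s^N)$ to $\Td(s)$ with $\|\Gamma_N\|_\infty\le\gamma$ and $\Var(\Gamma_N)\to0$.

By Lemma~\ref{lem:flow}(i) and~\eqref{eq:DissVar}, $\Diss(\Gamma_N)\to0$. Moreover, the fields $\tilde P^N:=(\Gamma_N)_\gg P^N(s^N)$ are bounded in $W^{1,q}$ and converge uniformly to $P(s)$. Apply (b) to the continuation by $\Gamma_N$ followed by $\hat\Sigma$:
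\begin{multline*}
\I(t^N,P^N(s^N))+\W_c(\Td^N(s^N))\\
\le\I(t^N,\hat\Sigma_\gg\tilde P^N)+\W_c(\hat\Sigma_\gg\Td(s))+\Diss(\Gamma_N)+\Diss(\hat\Sigma)+\tau^2 .
\end{multline*}
Here $\Diss(\hat\Sigma)$ is computed starting from $\tilde P^N$. Let $N\to\infty$, using Lemmas~\ref{lem:flow}(ii), \ref{lem:diss} and~\ref{lem:elastic} and the lower semicontinuity of the mass. The result is (S$_\gamma$) at $s$.

\subsection{Energy balance}
\step{Upper estimate.} Put $\bar y^N(t):=y^N_k$ for $t\in[t_k,t_{k+1})$. For all but countably many $t\in(0,T_*)$, the set $\psi^{-1}(t)$ is the single point $\sigma(t)$. For such $t$, the nodes $s_k^N$ with $t_k\le t<t_{k+1}$ converge to $\sigma(t)$. By Lemma~\ref{lem:elastic}, every weak cluster point of $\bar y^N(t)$ then lies in $A(t,P(\sigma(t)))$. The choice of $y$ gives
\[
\liminf_N\dpr{\dot f(t),\bar y^N(t)}\ge\pi(t).
\]
Now let $s\in[0,s_*]\setminus J$ and pass to the limit in (c) at the nodes $s^N\to s$. On the left, use (a) and Lemmas~\ref{lem:diss} and~\ref{lem:elastic}. On the right, use Fatou's lemma, the integrands being bounded by $\lambda$. This proves ``$\le$'' in~\eqref{eq:E}.

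\step{Lower estimate.} Let $s\notin J$ and $s\le s'\le s_*$. Testing (S$_\gamma$) at $s$ with $y(s')$ and the part of $\Sigma$ on $[s,s']$ gives
\begin{equation}\label{eq:lower}
F(s')-F(s)\ge-\dpr{f(\psi(s'))-f(\psi(s)),y(s')} .
\end{equation}
Thus $G:=F\circ\sigma$ satisfies, for $t<t'$,
\[
G(t')-G(t)\ge-\dpr{f(t')-f(t),y(\sigma(t'))}\ge-\lambda(t'-t).
\]
So $G(t)+\lambda t$ is nondecreasing. Consequently $G$ is differentiable a.e., and $G(t)-G(0)\ge\int_0^t\dot G$. Dividing the first inequality by $t'-t$ and letting $t\uparrow t'$ shows that $\dot G\ge-\pi$ a.e. Hence $G(t)\ge E_0-\int_0^t\pi$.

For an arbitrary $s\in[0,s_*]$, inequality~\eqref{eq:lower} between $\sigma(\psi(s))$ and $s$ gives $F(s)\ge G(\psi(s))$. This proves ``$\ge$'' in~\eqref{eq:E} at every $s$.

\subsection{Body forces}
Let $f\in C^1([0,T];L^1)$. We use the classical maximum principle for orientation-preserving maps (cf.~\cite{Ball81}). If $y$ has finite energy, then $\det\nabla y>0$ a.e. With $\mu:=\max_{\partial\Omega}|g|$, the function $(\pm y_i-\mu)_+$ lies in $W^{1,p}_0$. Substituting it for the $i$-th component of $y$ gives a map whose Jacobian has integral zero, that is,
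\[
\int_{\{\pm y_i>\mu\}}\det\nabla y\dd x=0.
\]
Hence $|y_i|\le\mu$. So $|\dpr{f,y}|$ and $|\dpr{\dot f,y}|$ are bounded by a constant $\lambda_0$ that does not depend on $P$. Therefore (A6) holds for every $E_*>E_0$, and $\lambda\le\lambda_0$. Choosing $E_*>E_0+\lambda_0T$ allows $T_*=T$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The finiteness of $\gamma$ was used only to see that the limit $\Sigma$ is a slip path. Run the construction with $\gamma=\infty$, and suppose that the limit has no jumps, $J=\emptyset$. Then every $s\le s_*$ is a limit of nodes, at which the dislocation lengths are at most $M$. By (F1), $\Sigma$ is again a slip path. In this case the same proof yields (S$_\infty$) and (E) at every $s$, which is the unamended conclusion of~\cite[Theorem~4.11]{R}.
\end{remark}

\section{Necessity of the amendments}\label{sc:counter}

In all examples, $\Omega=(-2,2)^3$, $\B=\{\pm e_1\}$, $p=q=4$, $r=6$, and $\zeta=1$. Further, $g=y_0=\id$, $z_0=(I,0)$, and $f(t)=tf_1$. We write $\Sigma$ for $\Sigma^{e_1}$ and $m=\partial_s\Sigma$. Along any path from $z_0$ we have $\W_c=\M(\partial\Sigma)$, and~\eqref{eq:flow} is solved by
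\[
P=I+e_1\otimes u,\qquad P^{-1}=I-e_1\otimes u,\qquad u(s):=\proj_{\dpr{e_1}^\perp}[\eta*\Sigma(s)] .
\]
Define
\[
W_0(E):=(|E|-10)_+^6+\Bigl(\frac1{\det E}-2\Bigr)_+\quad\text{if }\det E>0,
\]
and $W_0:=+\infty$ otherwise. This density satisfies (A2). So does its sum with any nonnegative convex function of linear growth.

\subsection{Failure of coercivity}

\begin{proposition}\label{prop:c1}
There are data satisfying \textup{(A1)--(A5)} such that, for every $\gamma\in[1,\infty]$, no evolution with $\|\Sd\|_\infty\le\gamma$ satisfies \textup{(S$_\gamma$)} at all points where $\dot\psi>0$.
\end{proposition}

\begin{proof}
Take $W_e=W_0$ and $R^b=|\p\xi|$. Let $\eta$ be supported in $B_{1/2}$ and equal to $1+x_2$ on $B_{1/4}$. At $t=0$ the energy is nonnegative and $E_0=0$, so (A5) holds.

Let $B:=B_{1/8}$, and sweep out $\partial B$ by spherical caps $n$ times. This path has dislocation length less than $1$ and dissipation $Cn$. With the inward orientation it ends at $\Sigma=n\nabla\mathbf 1_B$, which has no boundary. The final state $z_n=(P_n,0)$ has $u=O(n)$ supported in $(-1,1)^3$, and $u=n|B|e_2$ on $B$.

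Choose $\theta\in C_c^\infty(\Omega)$ with $\partial_1\theta\le1$ and $\theta=x_1$ on $(-1,1)^3$. Choose $0\ne\chi\in C_c^\infty(B)$, and set
\[
y_n(x):=\Bigl(x_1-\bigl(1-\tfrac1n\bigr)\theta(x),\ x_2,\ x_3+\tfrac1n\chi(x)\sin\bigl(n^{7/6}(x_1+n|B|x_2)\bigr)\Bigr).
\]
The columns of $\nabla y_nP_n^{-1}$ are $\partial_1y_n$ and $(\partial_j-u_j\partial_1)y_n$ for $j=2,3$. On the support of $u$, the first component of $y_n$ is $x_1/n$. On $B$, both operators $\partial_j-u_j\partial_1$ annihilate the sine. Hence $|\nabla y_nP_n^{-1}|\le Cn^{1/6}$. Also $\det\nabla y_n\ge1/(2n)$ for large $n$. Thus
\[
\W_e(y_n,P_n)\le Cn,\qquad\text{whereas}\qquad\|\partial_2y_n\|_{L^4}\ge cn^{7/6}.
\]
By the uniform boundedness principle, there is $f_1\in(W^{1,4})^*$ with $\sup_n\dpr{f_1,y_n}/n=+\infty$. For every $t>0$, the sums of $\E(t,y_n,z_n)$ and the dissipation spent are then unbounded from below.

Any state $z(s)$ of an evolution can be returned to $z_0$ by running its path backwards, at finite cost and with the same length bound. So (S$_\gamma$) fails whenever $\psi(s)>0$. But $T_*>0$ requires points at which both $\psi$ and $\dot\psi$ are positive.
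\end{proof}

\subsection{Failure inside jumps}

\begin{proposition}\label{prop:c2}
For each of the following statements there are data satisfying \textup{(A1)--(A6)}, with a smooth body force, for which it holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $\gamma\in[2\sqrt\pi,\infty]$, no evolution satisfies \textup{(S$_\gamma$)} wherever $\dot\psi>0$ and \textup{(E)} everywhere.
\item No evolution satisfies \textup{(S$_\infty$)} wherever $\dot\psi>0$ and \textup{(E)} outside $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta=1$ on $[-4,4]^3$. Then $\eta*\Sigma(s)$ is constant in $\Omega$ and equals the vector area of $\Sigma(s)$, which depends only on $\partial\Sigma(s)$. Write $v:=u_2=P_{12}$. Let $\varphi:=0$ for (i) and $\varphi(v):=\sin(2\pi v)$ for (ii). With $\nu:=\p\xi\in\R^3$, $K:=1+2\sqrt\pi$, and $E^3$ the third row of $E$, set
\begin{align*}
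R^b(P,\xi)&:=|\nu_1|+|\nu_2|+|\nu_3-\varphi(P_{12})\nu_2|,\\
W_e(E)&:=W_0(E)+|\Omega|^{-1}\bigl(K|E_{12}+1|+(|E^3-e_3|+E_{12})_+\bigr).
\end{align*}
Let $f_1:=we_3$, where $0\ne w\in C_c^\infty(\Omega)$ is even in $x_3$ and $|\nabla w|\le\frac14$. Then $E_0=K$.

\step{Step 1: The energy barrier.}
For a path from $z_0$ with final values $\Sigma,z$, and for a deformation $y$, put
\[
X:=\E(0,y,z)+\Diss-K.
\]
Let $E:=\nabla yP^{-1}$, and let $e$ be the mean of $|E^3-e_3|$ over $\Omega$. The mean of $E_{12}$ is $-v$, so Jensen's inequality gives
\[
X\ge K|1-v|-K+(e-v)_++\M(\partial\Sigma)+\Diss .
\]
Clearly $\Diss\ge|v|$. Let $T'$ be the projection of $\partial\Sigma$ to the $(x_1,x_3)$-plane. It encloses the signed area $v$, so the planar isoperimetric inequality gives
\[
\M(\partial\Sigma)\ge\M(T')\ge2\sqrt{\pi|v|}.
\]
It follows that $X\ge0$, which is (A5), and that
\begin{equation}\label{eq:equality}
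X=0\quad\Longrightarrow\quad v\in\{0,1\},\quad\Diss=v,\quad\M(\partial\Sigma)=\M(T').
\end{equation}
If $\Diss$ is small, then so is $|u|$, and $2\sqrt{\pi|v|}\ge(K+1)|v|$. In that case $X\ge e+\Diss$. Moreover $E^3-e_3=(\nabla y_3-e_3)P^{-1}$, so
\[
|\dpr{f_1,y}|=\Bigl|\int_\Omega w\,(y_3-x_3)\dd x\Bigr|\le Ce.
\]
Hence there is $\delta>0$ such that
\begin{equation}\label{eq:barrier}
\Diss\le\delta\quad\Longrightarrow\quad X\ge\Diss+\delta|\dpr{f_1,y}| .
\end{equation}

\step{Step 2: The state $z_0$ is unstable for $0<t\le\delta$.}
Let $D$ be the centered disc of area $1$ in $\{x_2=0\}$, with normal $e_2$, and let $z_1:=(I+e_1\otimes e_2,\partial D)$. We claim that $z_1$ can be reached with dissipation arbitrarily close to $1$.

In case (i), expand a disc. This has dissipation $1$ and dislocation length at most $2\sqrt\pi$.

In case (ii), let $\Sigma_n(s)$, $s\in[0,1]$, be the part of the surface $x_2=\cos(2\pi nx_3)/(2\pi n)$ that lies over $\{x\in D:nx_3-\lfloor nx_3\rfloor<s\}$. The piece swept at time $s$ has normal parallel to $(0,1,\varphi(s))$, and $v_n(s)\to s$ uniformly. Hence
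\[
\Diss(\Sigma_n)=\int_0^1\bigl(1+|\varphi(s)-\varphi(v_n(s))|\bigr)\dd v_n(s)\to1 .
\]
The curves $\partial\Sigma_n(1)$ have bounded length and converge to $\partial D$. Appending the paths of Lemma~\ref{lem:connect} proves the claim.

At $z_1$, the deformation $y_1:=\id+we_3$ has zero elastic energy. So these competitors have energy plus dissipation arbitrarily close to $K-t\int w^2<K$. On the other hand, \eqref{eq:barrier} gives $\E(t,y,z_0)\ge K$ for all $y$.

\step{Step 3: A solution must jump at time zero.}
Consider an evolution that has the respective stability property and satisfies (E) outside $J$. Along it, (E) reads
\begin{equation}\label{eq:X}
X(s)=\psi(s)\dpr{f_1,y(s)}-\int_0^s\dpr{f_1,y}\,\dot\psi\dd\sigma .
\end{equation}
Let $s_0:=\max\psi^{-1}(0)$. Then $s_0\notin J$, so $X(s_0)=0$.

Suppose that $v(s_0)=0$. By~\eqref{eq:equality}, there is $s_1>s_0$ with $\Diss(\Sigma;[0,s_1])\le\delta$ and $\psi(s_1)<\delta/2$. Let $\mu$ be the supremum of $|\dpr{f_1,y}|$ over $[0,s_1]\setminus J$. On this set, \eqref{eq:barrier} and~\eqref{eq:X} give
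\[
\Diss(\Sigma;[0,s])+\delta|\dpr{f_1,y(s)}|\le2\psi(s_1)\mu.
\]
Hence $\mu=0$, and $z=z_0$ on this set. At a point of $(s_0,s_1)$ with $\dot\psi>0$, this contradicts Step~2. Therefore $v(s_0)=\Diss(\Sigma;[0,s_0])=1$.

\step{Step 4: Proof of \textup{(i)}.}
By continuity, $\Diss(\Sigma;[0,s])\in(0,\delta]$ for some $s<s_0$. There $X(s)>0$ by~\eqref{eq:barrier}, while~\eqref{eq:X} would require $X(s)=0$.

\step{Step 5: Proof of \textup{(ii)}.}
The equality $\Diss(\Sigma;[0,s_0])=v(s_0)$ forces the components of $m$ to satisfy
\[
m_1=0,\qquad m_2\ge0,\qquad m_3=\varphi(v(s))\,m_2\qquad\text{on }[0,s_0]\times\Om .
\]
Hence $u_3(s)=\int_0^{v(s)}\varphi$, which is nonzero when $v(s)=\frac12$.

On the other hand, the last equality in~\eqref{eq:equality} forces the second component of $\partial\Sigma(s_0)=\curl\Sigma(s_0)$ to vanish. Since $\Sigma_1=0$, this means $\partial_1\Sigma_3(s_0)=0$. The support being compact, $\Sigma_3(s_0)=0$. Thus $\Sigma(s_0)$ has normal $e_2$ almost everywhere. For $s\le s_0$,
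\[
\|\Sigma(s)\|\le2\Sigma_2(s)\le2\Sigma_2(s_0)=2\|\Sigma(s_0)\|.
\]
So the rectifiable current $\Sigma(s)$ has almost everywhere the same tangent planes as $\Sigma(s_0)$. This gives $u_3(s)=0$ for all $s\le s_0$, a contradiction.
\end{proof}

\end{document}
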